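\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Bidomain fronts can outrun the Wulff shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bidomain Allen--Cahn equation describes the onset of excitation in cardiac tissue. It has planar fronts in all directions, but no maximum principle. Mori and Matano conjectured that a front spreading from a localized stimulus approaches the Wulff shape determined by the planar speeds. We show that this is false in general. For every pair of conductivities with a nonconvex Frank diagram, there are smooth bistable nonlinearities for which all spreading solutions outrun the Wulff shape. The conjecture also fails for the standard cubic nonlinearity, on an open set of parameters. In that case the excited area can exceed the predicted one by an arbitrarily large factor. The proofs combine localized energy estimates, test functions stretched along the front, and a rigidity estimate for corners.
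\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In the bidomain description of the heart muscle, each point carries an intracellular potential $u_i$ and an extracellular potential $u_e$, each with its own conductivity tensor \cite{CPS}. If the recovery variables are neglected, the transmembrane potential $u=u_i-u_e$ obeys
\begin{equation}\label{eq:system}
\partial_t u-f(u)=\nabla\cdot(A_i\nabla u_i)=-\nabla\cdot(A_e\nabla u_e).
\end{equation}
Here $f$ is bistable, with resting state $0$ and excited state $1$. We work in $\R^2$ with constant conductivities. Elimination of $u_i,u_e$ then gives the \emph{bidomain Allen--Cahn equation}
\begin{equation}\label{eq:main}
\partial_t u+Lu=f(u),
\end{equation}
where $L$ is the Fourier multiplier with symbol
$$
Q(\xi)=\frac{(A_i\xi\cdot\xi)(A_e\xi\cdot\xi)}{(A_i+A_e)\xi\cdot\xi}.
$$
Unless $A_i$ and $A_e$ are proportional, $L$ is nonlocal and \eqref{eq:main} has no comparison principle.

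\subsection{Planar fronts and the Wulff shape}
For each unit vector $\nu$, equation \eqref{eq:main} has a planar front with normal $\nu$ and speed $c_f\sqrt{Q(\nu)}$, where $c_f$ depends only on $f$. These speeds define the \emph{Wulff shape}
\begin{equation}\label{eq:wulff}
\cW=\bigl\{x\in\R^2:\ x\cdot\nu\le c_f\sqrt{Q(\nu)}\ \text{ for all } |\nu|=1\bigr\}.
\end{equation}
In many models with a comparison principle, the region invaded from a large localized stimulus is asymptotic to $t\cW$. See \cite{AW} for the isotropic equation, \cite{Rossi} for periodic media, and \cite{MMN19} for the local anisotropic Allen--Cahn equation.

A special feature of \eqref{eq:main} is that the \emph{Frank diagram} $\{Q\le1\}$ need not be convex. When it is not, $\cW$ has corners. Sharp interface limits of the bidomain model were studied by formal asymptotics in \cite{BCP,BPP} and by $\Gamma$-convergence in \cite{ACS}. Mori and Matano \cite{MM} proved that planar fronts are spectrally unstable in the directions where the boundary of the Frank diagram is concave. Linear stability in the plane is treated in \cite{LP}, and nonlinear stability in a strip in \cite{MMN23}.

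\subsection{The conjecture \& main results}
Mori and Matano \cite{MM} predicted that $\cW$ is the asymptotic shape of spreading fronts for \eqref{eq:main} as well. Matano, Mori, Nara, and Sakakibara \cite[Section 4]{MMNS} record this as a conjecture. They support it by computations with a nonconvex Frank diagram and a nearly balanced cubic $f$. We know of no earlier rigorous result on the conjecture for non-proportional conductivities.

We disprove the conjecture in two ways. The first result (Theorem \ref{thm:tent}) covers \emph{every} nonconvex Frank diagram. It concerns bistable nonlinearities close to the tent function $\min\{|s|,1-s\}$. In a prescribed direction $\nu$, the excited region then advances at almost the planar speed or faster. If $\nu$ points into a corner of $\cW$, this is strictly faster than $t\cW$ advances. The proof tests the equation with a function that is long in the direction of the front. On such functions $L$ acts almost as a one-dimensional second derivative. The profile across the front is chosen so that the sign of $u$ plays no role.

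The second result (Theorem \ref{thm:cubic}) concerns the \emph{cubic} nonlinearity used in \cite{MMNS}, with a small threshold and strongly unequal anisotropies. Here the Wulff shape gives the wrong area, by a factor that can be made arbitrarily large. We start from the $L^2$ estimate whose dissipation is $\int A_i\nabla u_i\cdot\nabla u_i+A_e\nabla u_e\cdot\nabla u_e$. This is the basic estimate of the well-posedness theory, see \cite{CS,BK}. We apply a localized version of it to $1-u$. In our regime the dissipation gives good control of $\partial_1u_i$ and $\partial_2u_e$, while $u_i-u_e$ is nearly $\{0,1\}$-valued. A corner of the excited region then behaves like a Ginzburg--Landau vortex \cite{Jerrard,Sandier}, in that it forces a diverging amount of dissipation. This dissipation drives the front forward. A penalization argument converts the estimate into a lower bound on the speed.

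The model and our assumptions are set out in Section \ref{sec:model}, and two facts about $L$ are proved in Section \ref{sec:frame}. Section \ref{sec:results} contains the precise statements. The localized energy estimates are derived in Section \ref{sec:energy}. Tent-like nonlinearities are treated in Section \ref{sec:tent}, and the cubic one in Section \ref{sec:cubic}.

\section{Bidomain Allen--Cahn model}\label{sec:model}

After a linear change of variables we may assume, as in \cite{MM,MMNS}, that
$$
A_i=\begin{pmatrix}1+b+a&0\\0&1+b-a\end{pmatrix},\qquad
A_e=\begin{pmatrix}1-b-a&0\\0&1-b+a\end{pmatrix},
$$
with $|a\pm b|<1$. For $\xi=|\xi|(\cos\vartheta,\sin\vartheta)$ this gives
\begin{equation}\label{eq:Q}
Q(\xi)=\tfrac12|\xi|^2\bigl(1-(b+a\cos2\vartheta)^2\bigr).
\end{equation}
The symbol $Q$ is even and homogeneous of degree two. It is smooth and positive away from the origin, so $\nabla Q$ is globally Lipschitz. For $b=0$, the Frank diagram is nonconvex when $|a|>1/2$ \cite{MM}.

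We call $f\in C^1(\R)$ \emph{bistable} if, for some $\alpha\in(0,1)$, it is positive on $(-\infty,0)\cup(\alpha,1)$ and negative on $(0,\alpha)\cup(1,\infty)$, and if $f'(0)<0$, $f'(1)<0$, and $\int_0^1f>0$. There is then a unique $c_f>0$ for which
\begin{equation}\label{eq:profile}
U''+c_fU'+f(U)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0
\end{equation}
has a decreasing solution \cite{AW}. The planar fronts of \eqref{eq:main} are the functions $U(x\cdot\nu/\sqrt{Q(\nu)}-c_ft)$.

Let $\sigma$ be the convex envelope of $\sqrt Q$. The support function of $\cW$ is $c_f\sigma$. The Frank diagram is nonconvex exactly when $\sigma(\nu)<\sqrt{Q(\nu)}$ for some unit vector $\nu$.

We consider two classes of nonlinearities.
\begin{itemize}
\item Tent-like kinetics $(\mathbf{TENT})_\theta$, where $0<\theta\le1$. The function $f$ is bistable, $f'$ is bounded, and, with $f_0(s):=\min\{|s|,1-s\}$,
$$
f\le f_0\ \text{ on }[0,1],\qquad |f(s)-f_0(s)|\le\theta\min\{1,|1-s|\}\ \text{ on }\R.
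$$
\item Cubic kinetics $(\mathbf{CUB})_\alpha$, where $0<\alpha<1/2$:
$$
f(s)=s(1-s)(s-\alpha),\qquad c_f=\sqrt2\,(1/2-\alpha).
$$
\end{itemize}

\begin{rem}
For each $\theta$ there are $C^\infty$ functions satisfying $(\mathbf{TENT})_\theta$. Put $f(s)=-s$ for $s\le\theta/8$, and join this to $f_0$ on $[\theta/8,\theta/4]$, with $|f(s)|\le s$ and a single zero. Round off the peak of $f_0$ from below on $|s-1/2|\le\theta/4$, and put $f=f_0$ elsewhere.
\end{rem}

Under $(\mathbf{TENT})_\theta$ we have
\begin{equation}\label{eq:cf}
c_f\le2 .
\end{equation}
Indeed, since $f'(0)<0$, the functions $U,U'$ decay faster than $e^{-c_fz}$ as $z\to+\infty$. Multiplying \eqref{eq:profile} by $e^{c_fz/2}$ and integrating gives
$$
\frac{c_f^2}{4}\int Ue^{c_fz/2}\,dz=\int f(U)e^{c_fz/2}\,dz\le\int Ue^{c_fz/2}\,dz .
$$

\section{Analytic framework}\label{sec:frame}

We write $\ip{\cdot}{\cdot}$ for the inner product of $L^2(\R^2)$, $\norm{\cdot}_p$ for the $L^p$ norm, and $B_r(y)$ for the open disc with center $y$ and radius $r$. The operator $L$ is self-adjoint and nonnegative, with domain $H^2$ and form domain $H^1$.

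\begin{lem}[$L^1$ bounds]\label{lem:L1}
If $\widehat G\in H^2(\R^2)$, then
\begin{equation}\label{eq:CB}
\norm{G}_1\le C\,\|\widehat G\|_2^{1/2}\,\|\nabla^2\widehat G\|_2^{1/2}.
\end{equation}
In particular, $L\zeta\in L^1$ for each Schwartz function $\zeta$. Moreover, $e^{-tL}$ is convolution with $k_t(x)=t^{-1}k(x/\sqrt t)$, where $k,\nabla k\in L^1\cap L^2$.
\end{lem}

\begin{proof}
Inequality \eqref{eq:CB} is the classical Carlson--Beurling inequality. By Cauchy--Schwarz on $B_r(0)$ and on its complement, $\norm{G}_1\le Cr\norm{G}_2+Cr^{-1}\||x|^2G\|_2$, and we optimize in $r$. Since $\nabla Q$ is Lipschitz, the functions $Q\widehat\zeta$, $e^{-Q}$, and $\xi e^{-Q}$ belong to $H^2$.
\end{proof}

Our localization uses the weight
$$
h(x):=(2\pi)^{-1/2}(1+|x|^2)^{-3/4}.
$$
It satisfies
\begin{equation}\label{eq:h}
\int_{\R^2}h^2=1,\qquad \int_{|x|>20}h^2<\frac1{20},\qquad |\nabla (h^2)|\le\frac32h^2 .
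\end{equation}

\begin{lem}[weighted commutator estimate]\label{lem:comm}
Let $v=1-u$ with $u\in H^2(\R^2)$, and set $Lv:=-Lu$ and $g:=hv$. Then
$$
\left|\ip{Lv}{h^2v}-\ip{Lg}{g}\right|\le C_0\norm{g}_2^2 ,
$$
where $C_0$ is an absolute constant. In particular, it does not depend on $a,b$.
\end{lem}

\begin{proof}
Note that $v\in L^\infty$ and $g\in H^2$. By \eqref{eq:Q}, $L=L_0-\frac{a^2}4L_1$. Here $L_0=-\nabla\cdot(A_0\nabla)$ for a constant symmetric matrix with $|A_0|\le C$, and $L_1$ has symbol $|\xi|^2\cos4\vartheta$. For $L_0$, the difference to be estimated equals $-\int v^2A_0\nabla h\cdot\nabla h$, and we use $|\nabla h|\le h$.

To treat $L_1$, let $\Gamma_r(z):=|z|^{-4}\cos(4\arg z)\mathbf 1_{|z|>r}$. In terms of Bessel functions,
$$
\widehat{\Gamma_r}(\xi)=2\pi\cos4\vartheta\int_r^\infty \rho^{-3}J_4(\rho|\xi|)\,d\rho
=2\pi|\xi|^2\cos4\vartheta\,\frac{J_3(r|\xi|)}{(r|\xi|)^3}.
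$$
The last quotient is bounded and tends to $1/48$ as $r\to0$. Hence $\Gamma_r*\phi\to\frac{\pi}{24}L_1\phi$ in $L^2$ for each $\phi\in H^2$. Also $\Gamma_r*1=0$. It therefore suffices to bound, uniformly in $0<r<1$, the quantity
$$
\ip{\Gamma_r*v}{h^2v}-\ip{\Gamma_r*g}{g}
=\frac12\iint\Gamma_r(x-y)\,H(x,y)\,g(x)g(y)\,dx\,dy ,
$$
where $H(x,y)=(h(x)-h(y))^2/(h(x)h(y))$. The identity uses that $\Gamma_r$ is even.

Put $z=x-y$. For $|z|\ge1$ we have $H\le C|z|^{3/2}$. Thus $|\Gamma_r|H\le C|z|^{-5/2}$, and Young's inequality applies. For $|z|<1$, since $\log h$ has bounded first and second derivatives,
$$
H(x,y)=\bigl(\nabla\log h(x)\cdot z\bigr)^2+O(|z|^3).
$$
The remainder produces a kernel bounded by $C|z|^{-1}\mathbf 1_{|z|<1}$, and Young's inequality applies again. The main term consists of bounded functions of $x$ times the kernels $z_jz_l\Gamma_r(z)\mathbf 1_{|z|<1}$. These are truncations of smooth kernels that are homogeneous of degree $-2$ and have mean zero on circles. By the Calder\'on--Zygmund theorem \cite[Chapter II]{Stein}, convolution with such truncations is bounded on $L^2$, uniformly in $r$.
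\end{proof}

\section{Notion of solution and main results}\label{sec:results}

For both classes of kinetics, $u\mapsto f(u)$ is locally Lipschitz from $H^1(\R^2)$ to $L^2(\R^2)$. By standard semilinear theory \cite[Chapter 3]{Henry}, each $u_0\in H^1(\R^2)$ gives a unique solution of \eqref{eq:main} with $u(0)=u_0$ and
$$
u\in C([0,\infty);H^1)\cap C((0,\infty);H^2)\cap C^1((0,\infty);L^2).
$$
The solution is global because $sf(s)$ and $F(s):=\int_0^sf$ are at most $Cs^2$, while $\frac12\ip{Lu}{u}-\int F(u)$ is nonincreasing. The word ``solution'' always refers to this class.

The \emph{excited region} and its extent in the direction $\nu$ are
$$
E(t):=\{x: u(x,t)\ge 1/2\},\qquad \ell_\nu(t):=\sup_{x\in E(t)}x\cdot\nu ,
$$
with $\sup\emptyset=-\infty$.

\begin{defi}[stimulated solution]\label{def:stim}
Let $R>0$. A solution is \emph{$R$-stimulated} if at least one of the following holds:
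\begin{enumerate}
\item $0\le u_0\le1$, and $u_0=1$ on $B_R(0)$;
\item $u(\cdot,t)\to1$ in $L^2_{\mathrm{loc}}(\R^2)$ as $t\to\infty$.
\end{enumerate}
\end{defi}

\begin{defi}[Wulff property]
A solution has the \emph{Wulff property} if, as $t\to\infty$, $u(\cdot,t)\to1$ in $L^2_{\mathrm{loc}}$ and $t^{-1}E(t)\to\cW$ in the Hausdorff distance.
\end{defi}

The usual formulation of convergence to $\cW$ asks that, for all $\delta\in(0,1)$, $u\to1$ uniformly on $(1-\delta)t\cW$ and $u\to0$ uniformly outside $(1+\delta)t\cW$. This implies the Wulff property.

\begin{thm}[tent-like kinetics]\label{thm:tent}
Let $|a\pm b|<1$, $|\nu|=1$, and $0<c_1<2\sqrt{Q(\nu)}$. There are $\theta,R>0$ such that, whenever $f$ satisfies $(\mathbf{TENT})_\theta$, every $R$-stimulated solution obeys
$$
\limsup_{t\to\infty}\frac{\ell_\nu(t)}{t}>c_1 .
$$
\end{thm}

\begin{thm}[cubic kinetics]\label{thm:cubic}
There are absolute constants $\mu_0,\kappa_0>0$ with the following property. Suppose
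\begin{equation}\label{eq:regime}
a=1-\mu,\qquad 0<\mu<\mu_0,\qquad |b|<\mu/2,\qquad 0<\alpha<\kappa_0\sqrt\mu ,
\end{equation}
and let $f$ be given by $(\mathbf{CUB})_\alpha$. Then
\begin{equation}\label{eq:small}
\cW\subset[-\sqrt\mu,\sqrt\mu\,]^2 .
\end{equation}
On the other hand, every $R$-stimulated solution with $R=(\kappa_0\sqrt\mu)^{-1}$ satisfies
\begin{equation}\label{eq:area}
\liminf_{t\to\infty}\frac{|E(t)|}{t^2}\ge\kappa_0\,\mu\Bigl(\log\frac1\mu\Bigr)^{1/3}
\end{equation}
and, for each of the four directions $\nu=(\pm1,\pm1)/\sqrt2$,
\begin{equation}\label{eq:speed}
\liminf_{t\to\infty}\frac{\ell_\nu(t)}{t}\ge\kappa_0\sqrt\mu\Bigl(\log\frac1\mu\Bigr)^{1/3}.
\end{equation}
\end{thm}

\begin{cor}[failure of the conjecture]
In each of the following cases, no solution of \eqref{eq:main} has the Wulff property:
\begin{enumerate}
\item the Frank diagram is nonconvex, and $f$ satisfies $(\mathbf{TENT})_\theta$ with $\theta=\theta(a,b)$ sufficiently small;
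\item $f$ is cubic, and \eqref{eq:regime} holds with $\mu$ sufficiently small.
\end{enumerate}
\end{cor}

\begin{proof}
A solution with the Wulff property is $R$-stimulated for every $R$, and it satisfies $\ell_\nu(t)/t\to c_f\sigma(\nu)$. In case (1), choose $\nu$ and $c_1$ with $2\sigma(\nu)<c_1<2\sqrt{Q(\nu)}$. Then \eqref{eq:cf} and Theorem \ref{thm:tent} give a contradiction. In case (2), compare \eqref{eq:small} with \eqref{eq:speed}.
\end{proof}

\begin{rem}
By \eqref{eq:small} and \eqref{eq:area}, the lower limit of $|E(t)|/|t\cW|$ is at least $\frac{\kappa_0}{4}(\log\frac1\mu)^{1/3}$. So in case (2) convergence to $\cW$ fails in measure as well.

We do not determine the true asymptotic shape. The constant $\mu_0$ given by the proof is very small. The results do not decide the conjecture for convex Frank diagrams, nor for the values $a=0.9$, $b=0$, $\alpha=0.49$ simulated in \cite{MMNS}.
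\end{rem}

\section{Localized energy estimates}\label{sec:energy}

Let $K\ge1$ be an absolute constant, to be fixed in Lemma \ref{lem:mixed}. Put $d(s):=\min\{|s|,|1-s|\}$. Throughout this section we assume that, for some $\mu\in(0,1]$ and with $\eps:=\sqrt\mu/K$,
\begin{gather}
Q(\xi)\ge\frac\mu8|\xi|^2,\qquad \xi\in\R^2,\label{eq:H1}\\
(1-s)f(s)\ge\frac18d(s)^2-\eps^2(1-s)^2,\qquad s\in\R.\label{eq:H2}
\end{gather}
Since $(1-s)f_0(s)\ge d(s)^2$, condition \eqref{eq:H2} follows from $(\mathbf{TENT})_\theta$ if $\theta\le\eps^2$. It follows from $(\mathbf{CUB})_\alpha$ if $\alpha\le\eps$, because $s(s-\alpha)\ge(s^2-\alpha^2)/2$ and $s^2(1-s)^2\ge d(s)^2/4$.

\subsection{Basic a priori estimate}
Given a solution $u$, set
$$
v(x,t):=1-u(x/\eps,t/\eps^2),\qquad\text{so that}\qquad \partial_tv+Lv=-\eps^{-2}f(1-v).
$$
With $h_y:=h(\cdot-y)$, define
\begin{align*}
N(y,t)&:=\int h_y^2\,v^2\,dx,\\
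P(y,t)&:=\ip{L(h_yv)}{h_yv}+\eps^{-2}\int h_y^2\,d(v)^2\,dx .
\end{align*}
Thus $N(y,t)$ is small when the tissue around $y$ is excited. The function $N$ is smooth in $y$ and $C^1$ in $t>0$. It is continuous in $t\ge0$, uniformly in $y$. Since $u(t)\in L^2$, and by \eqref{eq:h},
\begin{equation}\label{eq:N}
\lim_{|y|\to\infty}N(y,t)=1,\qquad |\nabla_yN|\le\tfrac32N .
\end{equation}

\begin{lem}\label{lem:basic}
Put $C_1:=2C_0+2$ and $P_0:=4(C_1+2)$. For $t>0$,
\begin{equation}\label{eq:basic}
\partial_tN\le-\tfrac14P+C_1N .
\end{equation}
In particular, $\partial_tN\le-2$ wherever $N\le1$ and $P>P_0$.
\end{lem}

\begin{proof}
We have
$$
\partial_tN=-2\ip{Lv}{h_y^2v}-2\eps^{-2}\int h_y^2\,v\,f(1-v)\,dx .
$$
Now apply Lemma \ref{lem:comm} and \eqref{eq:H2}, noting that $d(1-v)=d(v)$.
\end{proof}

It remains to find situations in which $P>P_0$. Let $\chi:=\mathbf 1_{\{v>1/2\}}$. Then $|v-\chi|=d(v)$ and $|v^2-\chi|\le d(v)^2+2d(v)$. Consequently, if $P(y,t)\le P_0$, then
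\begin{equation}\label{eq:binary}
\int h_y^2|v-\chi|^2\le P_0\eps^2,\qquad \int h_y^2|v^2-\chi|\le C\eps ,
\end{equation}
with an absolute constant $C$.

\subsection{Persistence of excitation}
The next proof uses the Modica--Mortola argument \cite{Modica}.

\begin{lem}[partly excited states]\label{lem:mixed}
There is an absolute constant $K\ge4\sqrt{C_1}$ such that $P>P_0$ wherever $\frac1{10}\le N\le\frac15$ and $t>0$. At such points, $\partial_tN\le-2$.
\end{lem}

\begin{proof}
We may take $y=0$. Suppose that $N\le\frac15$ and $P\le P_0$. The constants $C$ below are absolute and do not depend on $K$. By \eqref{eq:H1}, $\norm{\nabla(hv)}_2^2\le8P_0/\mu$. Hence $\norm{\nabla v}_{L^2(B)}\le C/\sqrt\mu$, where $B=B_{20}(0)$.

Let $\Psi(s)=4\int_0^sd$ for $0\le s\le1$, extended by $0$ to the left and by $1$ to the right. Then $|\Psi'|\le4d$ and $|\Psi(v)-\chi|\le d(v)$. By \eqref{eq:binary},
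$$
\int_B|\nabla\Psi(v)|\le4\norm{d(v)}_{L^2(B)}\norm{\nabla v}_{L^2(B)}\le\frac{C\eps}{\sqrt\mu}=\frac CK .
$$
By the Poincar\'e inequality, \eqref{eq:binary}, and $\eps\le1/K$, the function $\chi$ is within $C/K$ of a constant in $L^1(B)$. As $\chi$ takes only the values $0$ and $1$, there is $j\in\{0,1\}$ with $\norm{\chi-j}_{L^1(B)}\le C/K$. Together with \eqref{eq:h} and \eqref{eq:binary}, this gives
$$
|N-j|\le\frac CK+\frac1{20}.
$$
For large $K$ the right-hand side is less than $\frac1{10}$. Since $N\le\frac15$, this forces $N<\frac1{10}$.
\end{proof}

From now on $K$ is fixed.

\begin{lem}[slow spreading]\label{lem:slow}
If $N(y_0,t_0)\le\frac1{10}$ for some $t_0>0$, then
$$
N(y,t)\le\tfrac1{10}\qquad\text{whenever } t\ge t_0+1\text{ and }|y-y_0|\le t-t_0 .
$$
\end{lem}

\begin{proof}
By \eqref{eq:N} and $e^{3/5}<2$, we have $N(y,t_0)\le\frac15$ for $|y-y_0|\le\frac25$. For such $y$, Lemma \ref{lem:mixed} gives $N(y,t)\le\frac1{10}$ for all $t\ge t_0+\frac1{20}$. By induction, $N(y,t)\le\frac1{10}$ if $|y-y_0|\le\frac{2n}5$ and $t\ge t_0+\frac n{20}$. Take $n=\lfloor20(t-t_0)\rfloor$.
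\end{proof}

\begin{lem}[stimulated solutions]\label{lem:stim}
If $u$ is $R$-stimulated with $R\ge20/\eps$, then $N(0,t_0)\le\frac1{10}$ for some $t_0>0$.
\end{lem}

\begin{proof}
In case (1) of Definition \ref{def:stim}, $N(0,0)<\frac1{20}$ by \eqref{eq:h}. Any small $t_0$ will do.

Consider case (2). Since $v^2\le2d(v)^2+2$, we have $P\ge K^2(N/2-1)\ge K^2N/4$ wherever $N\ge4$. At such points $\partial_tN\le0$, by \eqref{eq:basic} and $K^2\ge16C_1$. So $N$ is bounded, and hence $\int_{B_1(y)}v^2$ is bounded uniformly in $(y,t)$. Therefore $\int_{|x|>\rho}h^2v^2\to0$ as $\rho\to\infty$, uniformly in $t$. As $v\to0$ in $L^2_{\mathrm{loc}}$, we get $N(0,t)\to0$.
\end{proof}

Finally, \eqref{eq:h} shows that
\begin{equation}\label{eq:point}
N(y,t)\le\tfrac1{10}\quad\Longrightarrow\quad v(x,t)<\tfrac12\ \text{ for some }x\in B_{20}(y).
\end{equation}

\section{Fast spreading for tent-like kinetics}\label{sec:tent}

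Fix $a,b,\nu,c_1$ as in Theorem \ref{thm:tent}, and write $q:=Q(\nu)$ and $\ell:=\ell_\nu$. In this section we use the original variables. Constants may depend on $a,b,\nu,c_1$, but not on $\theta$, $f$, or $u$.

\subsection{Uniform bounds}

\begin{lem}\label{lem:bound}
There is $M\ge1$ such that, under $(\mathbf{TENT})_\theta$, every solution satisfies $|u|+|\nabla u|\le M$ for $t\ge t_*$. The time $t_*\ge1$ may depend on $u$.
\end{lem}

\begin{proof}
Since $0\le f_0(s)+s\le1$, we have $|f(s)+s|\le2$. Duhamel's formula reads
$$
u(t)=e^{-t}k_t*u_0+\int_0^te^{-s}\,k_s*\bigl(f(u)+u\bigr)(t-s)\,ds .
$$
By Lemma \ref{lem:L1}, the first term tends to zero in $W^{1,\infty}$. The second term is bounded in $W^{1,\infty}$ by $2\int_0^\infty e^{-s}(\norm{k}_1+s^{-1/2}\norm{\nabla k}_1)\,ds$.
\end{proof}

\subsection{Construction of test functions}
Fix $\kappa>0$ with
$$
6\kappa M\le1,\qquad c_1^2/(4q)\le1-3\kappa .
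$$
We first construct the profile across the front. As in the classical theory of pulled fronts \cite{AW}, the speed $2\sqrt q$ enters through $\min_p(qp^2-cp)=-c^2/(4q)$.

\begin{lem}\label{lem:w}
There are $\delta\in(0,1]$ and positive functions $w_c$, $0\le c\le c_1$, with the following properties. They form a bounded family in the Schwartz space $\mathcal S(\R)$, and they are uniformly bounded below by a positive constant on each compact set. If $|c'-c|\le\delta$, then $V:=(qw_c''-c'w_c')/w_c$ satisfies
\begin{equation}\label{eq:V}
f_0(s)+V(z)s\ge\kappa|s|
\end{equation}
whenever $s\le\frac12$, and also whenever $\frac12<s\le M$ and $z\le0$.
\end{lem}

\begin{proof}
Let $p_-<0<p_+$ be the roots of $qp^2-cp=1-3\kappa$. They are bounded and bounded away from zero, uniformly in $c$. For $p\in[p_-,p_+]$ we have $|qp^2-cp|\le1-3\kappa$.

Take a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Set
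$$
p(z):=p_++(p_--p_+)\psi(\lambda z),\qquad w_c(z):=\exp\int_0^zp .
$$
Choose $\lambda,\delta>0$, independent of $c$, so small that $q|p'|\le\kappa$ and $\delta|p|\le\kappa$. Since $V=qp'+qp^2-c'p$, we obtain $|V|\le1-\kappa$ on $\R$ and $V\ge1-4\kappa$ on $(-\infty,0]$.

If $s\le\frac12$, then $f_0(s)=|s|$, and \eqref{eq:V} follows. If $\frac12<s\le M$ and $z\le0$, the left-hand side of \eqref{eq:V} is at least $1-4\kappa s\ge\kappa s$.
\end{proof}

Let $\omega$ be a unit vector orthogonal to $\nabla Q(\nu)$. Since $\nu\cdot\nabla Q(\nu)=2q>0$, the vectors $\nu,\omega$ are linearly independent. Let $\gamma(\tau):=e^{-\tau^2}$.

\begin{lem}\label{lem:stretch}
For $T\ge1$, let $\varphi(x):=w_c(x\cdot\nu)\,\gamma(x\cdot\omega/T)$. Then
$$
L\varphi=-q\,w_c''(x\cdot\nu)\,\gamma(x\cdot\omega/T)+G,\qquad \norm{G}_1\le CT^{-1/2},
$$
uniformly in $c\in[0,c_1]$.
\end{lem}

\begin{proof}
We use the coordinates $(x\cdot\nu,x\cdot\omega)$, with dual variables $(s,r)$. In these coordinates
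$$
\widehat G(s,r)=m(s,r)\,\widehat{w_c}(s)\,T\widehat\gamma(Tr),\qquad m(s,r):=Q(s\nu+r\omega)-qs^2 .
$$
By the choice of $\omega$, both $m$ and $\nabla m$ vanish on $\{r=0\}$. As $\nabla m$ is Lipschitz, it follows that $|m|\le Cr^2$, $|\nabla m|\le C|r|$, and $|\nabla^2m|\le C$. Hence $\|\widehat G\|_2\le CT^{-3/2}$ and $\|\nabla^2\widehat G\|_2\le CT^{1/2}$. Now apply \eqref{eq:CB}.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:tent}}
Choose $\mu\in(0,1]$ satisfying \eqref{eq:H1}. Put $\eps=\sqrt\mu/K$ and $R=20/\eps$, and assume $\theta\le\eps^2$. Let $u$ be $R$-stimulated. By Lemmas \ref{lem:slow} and \ref{lem:stim} and by \eqref{eq:point}, $\ell(t)$ is bounded below for large $t$. Arguing by contradiction, suppose that
$$
c:=\limsup_{t\to\infty}\ell(t)/t\in[0,c_1].
$$

\emph{Step 1: a touching barrier.} Choose $s_n\to\infty$ with $\ell(s_n)/s_n\to c$. Since $u\in C((0,\infty);H^2)$, the set $\{u\ge\frac12\}$ is compact in each slab $\R^2\times[t_*,t']$. Thus $\ell$ is upper semicontinuous on $[t_*,\infty)$. The function
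$$
t\mapsto\ell(t)-ct-\delta|t-s_n|
$$
tends to $-\infty$ as $t\to\infty$, so it attains its maximum $m_n$ over $[t_*,\infty)$ at some $t_n$. We have $m_n\ge\ell(s_n)-cs_n=o(s_n)$. If $t_n$ were bounded along a subsequence, we would get $m_n\le C-\delta s_n$. Hence $t_n\to\infty$.

Set $\beta(t):=ct+\delta|t-s_n|+m_n$. Then $|\beta'-c|\le\delta$ a.e., and
\begin{equation}\label{eq:barrier}
E(t)\subset\{x\cdot\nu\le\beta(t)\},\qquad t\ge t_* .
\end{equation}
Moreover, there is $x_n\in E(t_n)$ with $x_n\cdot\nu=\beta(t_n)$.

\emph{Step 2: an upper bound for the mass near the barrier.} Define
$$
\varphi(x,t):=w_c\bigl(x\cdot\nu-\beta(t)\bigr)\,\gamma\bigl((x-x_n)\cdot\omega/T\bigr),
$$
and let $I(t):=\int u\varphi\,dx$ and $J(t):=\int|u|\varphi\,dx$. Then $\int\varphi\,dx\le CT$, and $|I|\le J\le CT$ for $t\ge t_*$. Let $V$ be as in Lemma \ref{lem:w} with $c'=\beta'(t)$. By Lemmas \ref{lem:bound} and \ref{lem:stretch},
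$$
I'(t)\ge\int\bigl(f(u)+V(x\cdot\nu-\beta(t))\,u\bigr)\varphi\,dx-CT^{-1/2}
$$
for a.e.\ $t\ge t_*$. Thanks to \eqref{eq:barrier}, inequality \eqref{eq:V} applies at every point. Since $f\ge f_0-\theta$, we arrive at
\begin{equation}\label{eq:I}
I'\ge\kappa J-\mathcal E,\qquad \mathcal E:=C\bigl(T^{-1/2}+\theta T\bigr).
\end{equation}

Because $J\ge I$, the function $e^{-\kappa t}(I-\mathcal E/\kappa)$ is nondecreasing. It tends to zero, so $I\le\mathcal E/\kappa$. Because $J\ge-I$, the function $e^{\kappa t}(I+\mathcal E/\kappa)$ is nondecreasing as well. Thus $I(t)\ge-\mathcal E/\kappa-CTe^{-\kappa(t-t_*)}$. Integrating \eqref{eq:I} now yields
\begin{equation}\label{eq:upper}
\kappa\int_{t_n}^{t_n+1}J\,dt\le\Bigl(1+\frac2\kappa\Bigr)\mathcal E+CTe^{-\kappa(t_n-t_*)} .
\end{equation}

\emph{Step 3: a lower bound.} By Lemma \ref{lem:bound}, $u(\cdot,t_n)\ge\frac14$ on $B:=B_{1/(4M)}(x_n)$. Let $\zeta\ge0$ be a translate of a fixed smooth function, supported in $B$ and with integral one. By Lemma \ref{lem:L1},
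$$
\Bigl|\frac d{dt}\int u\zeta\,dx\Bigr|\le M\norm{L\zeta}_1+M+2 .
$$
Hence $\int|u|\zeta\,dx\ge\frac18$ on a time interval of fixed length starting at $t_n$. On $B\times[t_n,t_n+1]$, the function $\varphi$ has a positive lower bound independent of $n$, $c$, and $T\ge1$. Therefore
$$
\kappa\int_{t_n}^{t_n+1}J\,dt\ge m_0>0,
$$
where $m_0$ depends only on $a,b,\nu,c_1$.

Letting $n\to\infty$ in \eqref{eq:upper}, we obtain $m_0\le C(T^{-1/2}+\theta T)$. This is false if we fix first $T$ large and then $\theta$ small. Both choices depend only on $a,b,\nu,c_1$, so the theorem is proved. \qed

\section{Fast spreading for cubic kinetics}\label{sec:cubic}

In this section all constants are absolute. Assume \eqref{eq:regime} with $\mu_0\le\frac12$ and $\kappa_0\le1/(20K)$. Write $\varsigma=\cos2\vartheta$. If $\varsigma\ge0$, then
$$
1-b-a\varsigma\ge\frac\mu2+\frac{1-\varsigma^2}4,\qquad 1+b+a\varsigma\ge\frac12 .
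$$
If $\varsigma\le0$, the two expressions exchange roles. Since $1-\varsigma^2=4\xi_1^2\xi_2^2/|\xi|^4$, formula \eqref{eq:Q} gives
\begin{equation}\label{eq:Qlower}
Q(\xi)\ge\frac\mu8|\xi|^2+\frac{\xi_1^2\xi_2^2}{4|\xi|^2}.
\end{equation}
At the coordinate unit vectors, $Q=\frac12(1-(a\pm b)^2)\le\frac32\mu$. Since $c_f^2\le\frac12$, this proves \eqref{eq:small}.

With $\eps=\sqrt\mu/K$, conditions \eqref{eq:H1} and \eqref{eq:H2} hold. We use the rescaled variables and the notation of Section \ref{sec:energy}, and we put
$$
\Lambda:=\log(1/\eps)\ge\tfrac12\log(1/\mu).
$$

\subsection{A rigidity estimate}
The next lemma does not involve the equation. It says that a two-valued function is nearly one-dimensional if it is close to a sum of two functions, each regular in one coordinate direction.

\begin{lem}[rigidity]\label{lem:rigid}
There are $\eps_1,\gamma_1>0$ with the following property. Let $0<\eps<\eps_1$, $\Lambda=\log(1/\eps)$, and $1\le A\le\gamma_1\sqrt\Lambda$. Let $S=(0,1)^2$, let $\chi:S\to\{0,1\}$ be measurable, and let $U_1,U_2\in H^1(S)$ satisfy
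$$
\int_S|\partial_1U_1|^2+|\partial_2U_2|^2+\eps^{-2}|\chi-U_1-U_2|^2\le A .
$$
Then there is $\bar\chi:S\to[0,1]$, depending on only one of the two coordinates, such that $\norm{\chi-\bar\chi}_{L^1(S)}\le5\eps^{1/4}$.
\end{lem}

\begin{proof}
Denote the coordinates by $(s,z)$, and set
$$
e(z):=\int_0^1|\partial_1U_1(s,z)|^2\,ds,\qquad r(z):=\int_0^1|\chi-U_1-U_2|^2(s,z)\,ds .
$$
Then $\int e\le A$ and $\int r\le\eps^2A$.

\emph{Step 1: good lines.} Summing over all powers $\lambda$ of two, we have $\sum_\lambda\lambda\,|\{e>\lambda\}|\le2A$. For small $\eps$, at least $\Lambda/4$ of these powers lie in $[\eps^{-1/4},\eps^{-1/2}]$. We may therefore fix $\lambda$ in this interval with
$$
|\{e>\lambda\}|\le\frac{8A}{\lambda\Lambda}\le\frac{8\gamma_1^2}{\lambda A}.
$$
Let $n:=\lceil10^5\lambda A\rceil$ and $\tau:=1/n$. If $\gamma_1$ is small, then $|\{e>\lambda\}|\le\tau/4$. Also $\tau\ge\eps^{1/2}/(2\cdot10^5A)$ and $A\le\sqrt\Lambda$. So, for small $\eps$,
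$$
|\{r>\tau^2\}|\le\eps^2A/\tau^2\le\tau/4 .
$$
Call $z$ \emph{good} if $e(z)\le\lambda$ and $r(z)\le\tau^2$. We also discard the null set of $z$ for which the usual slicing properties of $H^1$ functions fail. The values that are not good have measure at most $\tau/2$. Hence each interval $[(k-1)\tau,k\tau)$, $1\le k\le n$, contains a good point $z_k$.

\emph{Step 2: neighboring good lines.} Let $z,z'$ be good, with $|z-z'|\le2\tau$. Decompose the integer-valued function $D:=\chi(\cdot,z)-\chi(\cdot,z')$ as
$$
D=G+Y,\qquad G:=U_1(\cdot,z)-U_1(\cdot,z').
$$
Then $\norm{G'}_2\le2\sqrt\lambda$. Let $\mathcal B(z,z')\le A$ be the integral of $|\partial_2U_2|^2$ over the strip between the two lines. By Cauchy--Schwarz,
\begin{equation}\label{eq:Y}
\norm{Y}_2^2\le3\bigl(2\tau\mathcal B(z,z')+2\tau^2\bigr)\le12\tau A\le\frac{12\cdot10^{-5}}{\lambda}.
\end{equation}

We claim that $\operatorname{dist}(G,\mathbb Z)<\frac13$ on all of $(0,1)$. Otherwise the bound on $G'$ gives $\operatorname{dist}(G,\mathbb Z)\ge\frac16$ on an interval of length $1/(144\lambda)$. Since $|Y|\ge\operatorname{dist}(G,\mathbb Z)$, we would get $\norm{Y}_2^2\ge1/(5184\lambda)$, contrary to \eqref{eq:Y}.

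As $G$ is continuous, there is a single integer $m$ with $|G-m|<\frac13$ on $(0,1)$. Where $D\ne m$, we have $|Y|\ge\frac23$. By \eqref{eq:Y},
\begin{equation}\label{eq:step}
|\{D\ne m\}|\le14\,\tau\bigl(\mathcal B(z,z')+\tau\bigr).
\end{equation}

\emph{Step 3: summation.} Let $z\in[(k-1)\tau,k\tau)$ be good. Apply \eqref{eq:step} along the chain $z_1,\dots,z_k,z$. The corresponding strips cover each point at most twice, up to a null set. Thus there is an integer $m(z)$ such that
$$
\chi(\cdot,z)=\chi(\cdot,z_1)+m(z)
$$
outside a set of measure at most $14\tau(2A+1)\le1/\lambda\le\eps^{1/4}$.

If $m(z)=0$ for all good $z$, take $\bar\chi(s,z):=\chi(s,z_1)$. Otherwise $m(z)=\pm1$ for some good $z$. Since $\chi\in\{0,1\}$, the function $\chi(\cdot,z_1)$ is then constant outside a set of measure $\eps^{1/4}$. So on every good line, $\chi$ is constant outside a set of measure $2\eps^{1/4}$. In this case take $\bar\chi(s,z):=\int_0^1\chi(s',z)\,ds'$.

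In both cases the $L^1$ error is at most $4\eps^{1/4}$ on each good line. The remaining lines have measure less than $\eps^{1/4}$.
\end{proof}

\subsection{Dissipation at a corner}

\begin{lem}\label{lem:corner}
There is $C_2>0$ such that, for $\mu_0$ sufficiently small, the following holds at each point $(y,t)$ with $t>0$:
$$
N\le1\ \text{ and }\ P\le P_0\quad\Longrightarrow\quad \min_{j=1,2}|\partial_{y_j}N|\le C_2\Lambda^{-1/3}.
$$
\end{lem}

\begin{proof}
We may take $y=0$. Let $g=hv$, and split $g=g_1+g_2$ by
$$
\widehat{g_1}=\frac{\xi_2^2}{|\xi|^2}\,\widehat g,\qquad \widehat{g_2}=\frac{\xi_1^2}{|\xi|^2}\,\widehat g .
$$
(In the limiting case $a=1$, $b=0$, the functions $g_1$ and $-g_2$ are the intra- and extracellular potentials generated by $g$.) We have $\norm{g_j}_2^2\le N\le1$. By \eqref{eq:Qlower} and Plancherel's theorem,
$$
\norm{\partial_1g_1}_2^2+\norm{\partial_2g_2}_2^2\le4\ip{Lg}{g}\le4P_0 .
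$$

Put $U_j:=g_j/h$, so that $v=U_1+U_2$. For $\rho\ge1$, let $S_\rho=(-\rho,\rho)^2$. On $S_\rho$ we have $h^{-1}+|\nabla h^{-1}|\le C\rho^{3/2}$. Using \eqref{eq:binary}, we obtain
$$
\int_{S_\rho}|\partial_1U_1|^2+|\partial_2U_2|^2+\eps^{-2}|\chi-U_1-U_2|^2\le C_3\rho^3 ,
$$
with $C_3\ge1$. Choose $\rho$ so that $C_3\rho^3=\gamma_1\sqrt\Lambda$. For small $\mu_0$ we have $\rho\ge1$ and $\eps<\eps_1$.

Rescaling $S_\rho$ to the unit square preserves the two derivative terms and decreases the last one. Lemma \ref{lem:rigid} thus provides a function $\bar\chi$ of one coordinate with $\norm{\chi-\bar\chi}_{L^1(S_\rho)}\le20\rho^2\eps^{1/4}$. Let $x_j$ be the coordinate on which $\bar\chi$ does not depend. Since $\partial_j(h^2)$ is odd in $x_j$, we have $\int_{S_\rho}\bar\chi\,\partial_j(h^2)=0$. Consequently,
\begin{align*}
|\partial_{y_j}N|=\Bigl|\int v^2\,\partial_j(h^2)\Bigr|
&\le\frac32\int h^2|v^2-\chi|+C\norm{\chi-\bar\chi}_{L^1(S_\rho)}+\int_{\R^2\setminus S_\rho}|\nabla(h^2)|\\
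&\le C\bigl(\eps+\rho^2\eps^{1/4}+\rho^{-2}\bigr).
\end{align*}
As $\rho$ is a constant multiple of $\Lambda^{1/6}$, the right-hand side is at most $C_2\Lambda^{-1/3}$.
\end{proof}

\subsection{Penalization}
Put $\eta:=2C_2\Lambda^{-1/3}$, and let $\nu=(\pm1,\pm1)/\sqrt2$. We minimize $N$ with a penalty that selects points where $\nabla_yN$ is diagonal.

\begin{lem}[fast spreading]\label{lem:fast}
Suppose $N(0,t_0)\le\frac1{10}$ for some $t_0>0$, and let $0\le c\le1/\eta$. For each $t\ge t_0$ there is $y\in\R^2$ with
$$
N(y,t)\le\frac1{10},\qquad |y\cdot\nu-c(t-t_0)|\le\frac1{10\eta}.
$$
\end{lem}

\begin{proof}
Consider the continuous function
$$
Z(t):=\inf_{y\in\R^2}\Bigl(N(y,t)+\eta\,|y\cdot\nu-c(t-t_0)|\Bigr),\qquad t\ge t_0 .
$$
By \eqref{eq:N}, the infimum is attained whenever $Z(t)<1$. It suffices to show that $Z\le\frac1{10}$, and this holds at $t_0$.

Suppose that $\frac1{10}<Z(t)<\frac15$, and let $y$ be a minimizer. There are two cases.
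\begin{itemize}
\item If $y\cdot\nu=c(t-t_0)$, then $N(y,t)=Z(t)$. Lemma \ref{lem:mixed} gives $P(y,t)>P_0$.
\item Otherwise the penalty is differentiable at $y$, so $\nabla_yN=\pm\eta\nu$. Both partial derivatives have modulus $\eta/\sqrt2>C_2\Lambda^{-1/3}$. Lemma \ref{lem:corner} gives $P(y,t)>P_0$.
\end{itemize}
In both cases $\partial_tN(y,t)\le-2$, by Lemma \ref{lem:basic}. Using the same $y$ as a competitor at later times, we find
$$
\limsup_{s\downarrow0}\frac{Z(t+s)-Z(t)}{s}\le\partial_tN(y,t)+\eta c\le-1 .
$$
So $Z$ is decreasing on every interval on which $\frac1{10}<Z<\frac15$. By continuity, $Z$ can never exceed $\frac1{10}$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:cubic}}
Since $R=(\kappa_0\sqrt\mu)^{-1}\ge20/\eps$, Lemma \ref{lem:stim} gives $t_0>0$ with $N(0,t_0)\le\frac1{10}$. Apply Lemma \ref{lem:fast} with $c=1/\eta$, and then \eqref{eq:point}. In the original variables this yields
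$$
\liminf_{t\to\infty}\frac{\ell_\nu(t)}t\ge\frac\eps\eta=\frac{\sqrt\mu\,\Lambda^{1/3}}{2C_2K},
$$
which is \eqref{eq:speed} for small $\kappa_0$.

To prove \eqref{eq:area}, we return to the rescaled variables. Let $t$ be large and put $r:=(t-t_0)/2$. Apply Lemma \ref{lem:fast} at time $t_0+r$, with $c=3k$ for each integer $0\le k\le1/(3\eta)$. We obtain at least $1/(3\eta)$ points $y_k$ with
$$
N(y_k,t_0+r)\le\frac1{10},\qquad |y_k\cdot\nu-3kr|\le\frac1{10\eta}.
$$
For large $r$ the discs $B_r(y_k)$ are disjoint. By Lemma \ref{lem:slow}, $N(\cdot,t)\le\frac1{10}$ on each of them. Integrating this bound over $B_r(y_k)$ and using \eqref{eq:h}, we get
$$
\frac{19}{20}\int_{B_{r-20}(y_k)}v(x,t)^2\,dx\le\frac{\pi r^2}{10}.
$$
Hence the part of $B_{r-20}(y_k)$ where $|v|\ge\frac12$ has area at most $\frac8{19}\pi r^2$. For large $r$, at least half of each disc $B_r(y_k)$ is therefore excited. It follows that
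$$
\bigl|\{v(\cdot,t)\le\tfrac12\}\bigr|\ge\frac{\pi r^2}{6\eta}=\frac{\pi(t-t_0)^2}{24\eta}.
$$
In the original variables this reads
$$
\liminf_{t\to\infty}\frac{|E(t)|}{t^2}\ge\frac{\pi\eps^2}{24\eta}=\frac{\pi\mu\,\Lambda^{1/3}}{48\,C_2K^2},
$$
which is \eqref{eq:area} for small $\kappa_0$. \qed

\end{document}
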